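\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Iso}{\operatorname{Iso}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Elastic scattering amplitudes with the same cross section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study unitary scattering amplitudes $f(\cos\vartheta)$ with a prescribed
modulus $F$ at a fixed energy. For every $N$ we construct $N$ inequivalent
amplitudes, holomorphic near $[-1,1]$, with the same modulus. This gives a
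negative answer to the question whether a cross section admits at most two
analytic amplitudes. In our examples $F^2$ is a polynomial, $F$ is arbitrarily
small, and the Newton--Martin parameter $\sin\mu$ is arbitrarily close to $1$.
We also prove uniqueness when $\sin\mu<1$ and the mean of $F$ is at most $1/2$.
In this class $\sin\mu=1$ is therefore the exact threshold for uniqueness.
\end{abstract}

\section{Introduction}

We consider rotationally invariant elastic scattering in $\R^3$ at a fixed
energy $k^2$. Let $x\in[-1,1]$ be the cosine of the scattering angle and let
$P_\ell$ be the Legendre polynomials. For $u,v\in L^2(-1,1)$ put
$$
\av u=\frac12\int_{-1}^1u(x)\,dx,\qquad \|u\|^2=\av{|u|^2},\qquad
\wh u_\ell=\av{uP_\ell},
$$
and define the convolution on the unit sphere $S^2$ by
\begin{equation}\label{conv}
(u*v)(x)=\frac1{4\pi}\int_{S^2}u(n_1\cdot n)\,v(n\cdot n_2)\,dn
=\sum_{\ell\ge0}(2\ell+1)\wh u_\ell\wh v_\ell P_\ell(x),
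\end{equation}
where $n_1,n_2\in S^2$ and $n_1\cdot n_2=x$. An \emph{amplitude} is a bounded
Borel function $f:[-1,1]\to\C$ which satisfies the unitarity relation
\begin{equation}\label{unit}
\Im f=f*\bar f .
\end{equation}
For continuous $f$ this means that $\Im\wh f_\ell=|\wh f_\ell|^2$ for all $\ell$,
that is, $\wh f_\ell=e^{i\delta_\ell}\sin\delta_\ell$ with real phase shifts
$\delta_\ell$.

An experiment measures the differential cross section $k^{-2}F^2$, where $F=|f|$.
The amplitudes $f$ and $-\bar f$ have the same modulus, and we call them
\emph{equivalent}. For a continuous function $F>0$ let $\Iso(F)$ be the set of
equivalence classes of continuous amplitudes with $|f|=F$. The Newton--Martin
parameter, usually written $\sin\mu$, is
$$
s(F)=\max_{[-1,1]}\frac{F*F}{F}.
$$

Crichton \cite{C} found in 1966 that $\Iso(F)$ can contain two elements. Two
questions have been studied since then, see \cite{CS}, \cite{IM}, \cite{MR},
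\cite{DSZ}. Can more than two analytic amplitudes have the same modulus? Which
bound on $s(F)$ guarantees uniqueness? We obtain three results:

\smallskip
\noindent{\it i) the number of analytic amplitudes with the same modulus is
unbounded, even for arbitrarily weak scattering;

\noindent ii) no condition $s(F)<s_0$ with $s_0>1$ guarantees uniqueness;

\noindent iii) the condition $s(F)<1$ guarantees uniqueness if $\av F\le1/2$.}

\begin{theorem}\label{T1}
Let $N\ge2$ and $\ve>0$. There is a real polynomial $Q$, positive on $[-1,1]$,
and there are pairwise inequivalent amplitudes $f_1,\dots,f_N$, holomorphic in a
neighbourhood of $[-1,1]$, such that
$$
|f_1|^2=\dots=|f_N|^2=Q\quad\text{on }[-1,1].
$$
Moreover, $F=\sqrt Q$ satisfies $\max F<\ve$ and $s(F)<1+\ve$.
\end{theorem}

\noindent{\bf Remark.} 1) The phase shifts of each $f_j$ can be taken to decay
exponentially, because $f_j$ is holomorphic in an ellipse with foci $\pm1$. The
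ellipse is thin and depends on $N$ and $\ve$. We make no claim about a
prescribed ellipse or about polynomial amplitudes.

\noindent 2) The approach is taken from Korotyaev's description of iso-resonant
Jacobi operators \cite{K}. There unitarity becomes a factorization problem for
a known function, the solutions are labelled by signs attached to its zeros,
and the admissible labels are singled out by inequalities at finitely many real
points. We write $f=D+iA$ with real $D,A$ and study the factorization
\begin{equation}\label{fact}
Q-A^2=D^2 .
\end{equation}
The label is the sign of $D$, which can change at a double zero of $Q-A^2$. The
additional difficulty is that $A$ depends on $D$ through \eqref{unit}. Thus one
$Q$ must make $N$ different unknown functions $Q-A_j^2$ into squares. We give
each amplitude its own set of zeros and define $Q$ by interpolation at them.

\medskip
The following definition describes the labels that we can realize.

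\medskip
\noindent{\bf Definition S.} {\it Let $R,\omega_1,\dots,\omega_N$ be real
polynomials, $N\ge2$, and let $Z_j\subset\C$ be the zero set of $\omega_j$. Put
$$
\Lambda=R\,\omega_1\cdots\omega_N,\qquad \Lambda_j=\frac{\Lambda}{\omega_j},
\qquad \theta_j^0=\omega_j|\Lambda_j|,\qquad B_j^0=\theta_j^0*\theta_j^0 .
$$
The data $(R,\omega_1,\dots,\omega_N)$ are called admissible if

\noindent i) $R>0$ on $[-1,1]$, the zeros of each $\omega_j$ are simple, and
$Z_1,\dots,Z_N$ are nonempty, pairwise disjoint subsets of $(-1,1)$;

\noindent ii) $B_j^0>0$ on $[-1,1]$ for all $j$;

\noindent iii) $B_j^0(\xi)>B_i^0(\xi)$ whenever $\xi\in Z_j$ and $i\ne j$.}

\medskip
All the functions $\theta_j^0=|\Lambda|\sign\omega_j$ have the same modulus.
Condition iii) has a simple origin. If $D_j(\xi)=0$, then \eqref{fact} gives
$A_j(\xi)^2=Q(\xi)\ge A_i(\xi)^2$. Hence an amplitude can change the sign of its
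real part only where its imaginary part is the largest in modulus.

\begin{theorem}\label{T2}
Let $(R,\omega_1,\dots,\omega_N)$ be admissible. For every sufficiently small
$t>0$ there are a real polynomial $Q$, positive on $[-1,1]$, and amplitudes
$f_1,\dots,f_N$, holomorphic near $[-1,1]$, such that
$$
|f_j|^2=Q,\qquad \sign\Re f_j=\sign\omega_j\qquad\text{on }[-1,1].
$$
As $t\to0$ they satisfy, uniformly on $[-1,1]$,
\begin{equation}\label{asym}
t^{-1}\Re f_j=\theta_j^0+O(t),\qquad t^{-2}\Im f_j=B_j^0+O(t).
\end{equation}
\end{theorem}

For $s(F)<1$ the real part of an amplitude has no zeros. The next theorem shows
that its sign is then a complete label, provided the mean of $F$ is not too large.

\begin{theorem}\label{T3}
Let $F>0$ be continuous on $[-1,1]$ and let
\begin{equation}\label{cond}
s(F)<1,\qquad 2s(F)\av F<1 .
\end{equation}
Then $f\mapsto\sign\Re f$ is a bijection from the set of amplitudes with $|f|=F$
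onto the set of Borel functions $\sigma:[-1,1]\to\{-1,1\}$. The amplitude is
continuous if and only if $\sigma$ is constant. In particular, $\Iso(F)$ has
exactly one element.
\end{theorem}

\noindent{\bf Remark.} 1) The second inequality in \eqref{cond} follows from the
first if $\av F\le1/2$. Since $\av F\le\|F\|$, this covers every total cross
section $4\pi k^{-2}\|F\|^2\le\pi k^{-2}$. By Theorem \ref{T1}, the constant $1$
in $s(F)<1$ cannot be increased in this class.

\noindent 2) Let $a=\min F$. From $(F-a)*(F-a)\ge0$ we get
$F*F\ge a(2\av F-a)$. At a minimum point of $F$ this gives $2\av F\le s(F)+a$.
Hence \eqref{cond} also holds if $s(F)(s(F)+\min F)<1$.

\noindent 3) It is conjectured that $s(F)<1$ alone implies uniqueness. We do not
prove this when $2s(F)\av F\ge1$.

\medskip
The reconstruction of $f$ from $F$ was studied by Newton \cite{N} and Martin
\cite{M}, who wrote \eqref{unit} as a fixed point equation for the phase. We use
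their equation in the proof of Theorem \ref{T3}. A solution exists for $s(F)<1$.
Martin proved uniqueness for $s(F)<0.79$, and Gangal and Kupsch \cite{GK} raised
the constant to about $0.86$. The new point in Theorem \ref{T3} is a contraction
estimate in $L^2(F\,dx)$. The critical mass $1/2$ also occurs in the work of
Carlen, Jauslin, Lieb and Loss \cite{CJLL} on the inequality $F\ge F*F$ in $\R^d$.

Ambiguous pairs of polynomial amplitudes were found in \cite{C}, \cite{CD},
\cite{BR}. The idea of reflecting zeros of the amplitude in the real axis goes
back to Gersten \cite{G}. Pairs with infinitely many partial waves were
constructed in \cite{AJMR}, \cite{AKR}. The examples of \cite{AKR} reach
$s(F)\approx2.15$, and Dersy, Schwartz and Zhiboedov \cite{DSZ} lowered this
numerically to about $1.67$.

Itzykson and Martin \cite{IM} proved that at most two inequivalent amplitudes
share a modulus if they are entire functions of finite order and not
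polynomials. Martin and Richard \cite{MR} deduced the same bound for general
analytic amplitudes from an unproved continuity property. To our knowledge, no
example with three analytic amplitudes was known. Theorem \ref{T1} shows that
no bound holds for amplitudes holomorphic near $[-1,1]$.

\section{Proof of the main theorems}

We begin with standard facts. The function $u*v$ is continuous, and
\begin{equation}\label{basic}
|u*v|\le\|u\|\,\|v\|,\qquad \av{u*v}=\av u\av v .
\end{equation}
For $\rho>0$ let $E_\rho=\{\cosh w:|\Re w|<\rho\}$. This is the interior of the
ellipse with foci $\pm1$ and semi-axes $\cosh\rho$, $\sinh\rho$. Each of its
points lies within $\sinh\rho$ of $[-1,1]$. The Legendre series of a function
holomorphic in $E_\rho$ converges locally uniformly in $E_\rho$, and
$P_\ell(\cosh\rho)^{1/\ell}\to e^\rho$ as $\ell\to\infty$, see \cite{Sz}.

Let $X_\rho$ be the real Banach space of Legendre series $u$ with real
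coefficients and finite norm
$$
\|u\|_\rho=\sum_{\ell\ge0}(2\ell+1)(1+\ell+\ell^2)P_\ell(\cosh\rho)\,|\wh u_\ell| .
$$
The norm increases with $\rho$. Closed balls of $X_{2\rho}$ are compact in
$X_\rho$, since $P_\ell(\cosh\rho)/P_\ell(\cosh2\rho)\to0$. We need estimates
whose constants stay bounded as $\rho\to0$.

\begin{lemma}\label{L1}
Let $0<\rho\le1$.

\noindent i) Every $u\in X_\rho$ is holomorphic in $E_\rho$ and satisfies there
\begin{equation}\label{ptw}
|u|\le\|u\|_\rho,\qquad |u'|\le\|u\|_\rho,\qquad |(1-x^2)u''|\le3\|u\|_\rho .
\end{equation}
ii) Let $\theta$ be holomorphic in $E_\rho$, real on $[-1,1]$, and let
$|\theta|,|\theta'|\le M$ in $E_\rho$. Then $\|\theta*\theta\|_{2\rho}\le5M^2$.
\end{lemma}

\noindent{\bf Proof.} i) The function $P_\ell(\cosh w)$ is a combination of the
functions $\cosh rw$ with nonnegative coefficients. Hence
$|P_\ell|\le P_\ell(\cosh\rho)$ in $E_\rho$. The derivative $P_\ell'$ is a
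combination of Legendre polynomials with nonnegative coefficients, so
$|P_\ell'|\le P_\ell'(\cosh\rho)$ in $E_\rho$. All zeros of $P_\ell$ lie in
$(-1,1)$. Therefore $P_\ell'/P_\ell$ is nonincreasing on $[1,\infty)$, and
$$
P_\ell'(\cosh\rho)\le\tfrac12\ell(\ell+1)P_\ell(\cosh\rho).
$$
This proves the first two bounds. The third follows from the equation
$(1-x^2)P_\ell''=2xP_\ell'-\ell(\ell+1)P_\ell$ and from $|x|<2$.

ii) For real $\beta$ let $e_\beta=(\sin\beta,0,\cos\beta)$. Then
$n\mapsto P_\ell(n\cdot e_\beta)$ is a spherical harmonic of degree $\ell$, and
by \eqref{conv}
$$
\frac1{4\pi}\int_{S^2}P_\ell(n\cdot e_\beta)P_\ell(n\cdot e_{\beta'})\,dn
=\frac{P_\ell(\cos(\beta-\beta'))}{2\ell+1}.
$$
Both statements extend to complex $\beta,\beta'$ by analyticity. Let
$0<\alpha<\rho$ and $e=e_{i\alpha}=(i\sinh\alpha,0,\cosh\alpha)$. Then
$\bar e=e_{-i\alpha}$ and $|e|^2=\cosh2\alpha<4$. For $n\in S^2$ the point
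$n\cdot e$ lies in $\overline{E_\alpha}\subset E_\rho$. Thus
$h(n)=\theta(n\cdot e)$ is smooth on $S^2$, with $|h|\le M$ and
$|\nabla h|\le2M$. Parseval's identity for spherical harmonics gives
$$
\sum_{\ell\ge0}(2\ell+1)(1+\ell+\ell^2)P_\ell(\cosh2\alpha)\,\wh\theta_\ell^{\,2}
=\frac1{4\pi}\int_{S^2}\bigl(|h|^2+|\nabla h|^2\bigr)\,dn\le5M^2 .
$$
Now let $\alpha\uparrow\rho$. \qed

\medskip
Fix admissible data. By conditions ii) and iii) of Definition S there is
$\gamma>0$ with the following property. If $B_1,\dots,B_N$ are real functions
with $|B_j-B_j^0|\le\gamma$ on $[-1,1]$, then
\begin{equation}\label{gap}
B_j>0\ \text{ on }[-1,1],\qquad
B_j(\xi)^2-B_i(\xi)^2\ge\gamma\quad(\xi\in Z_j,\ i\ne j).
\end{equation}
Choose real polynomials $p_j$ with $|p_j-B_j^0|\le\gamma$ on $[-1,1]$. Define
constants which depend only on these choices:
\begin{equation}\label{MK}
\begin{aligned}
M&=1+\max_j\ \sup_{E_1}\bigl(|\Lambda|+|\omega_j'\Lambda_j|+2|\omega_j\Lambda_j'|\bigr),\\
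K&=\max\{10M^2,\|p_1\|_1,\dots,\|p_N\|_1\}.
\end{aligned}
\end{equation}
Here $\|\cdot\|_1$ is the norm of $X_1$. For $0<t<1$ put $\rho=t^2$ and
$$
\cK_t=\bigl\{B=(B_1,\dots,B_N)\in X_\rho^N:\ \|B_j\|_\rho\le K,\ \
|B_j-B_j^0|\le\gamma\text{ on }[-1,1]\bigr\}.
$$
This set is closed and convex, and it contains $(p_1,\dots,p_N)$. Below, $C$
denotes positive constants which do not depend on small $t$ or on $B\in\cK_t$.

\medskip
\noindent{\bf Proof of Theorem \ref{T2}.} Let $t$ be small and $B\in\cK_t$.
Theorem \ref{T31} below gives a real polynomial $W$ and functions
$\theta_1,\dots,\theta_N$, holomorphic in $E_\rho$ and real on $[-1,1]$, such that
\begin{equation}\label{WB}
\theta_j^2+t^2B_j^2=W,\qquad |\theta_j|,\ |\theta_j'|\le M\quad\text{in }E_\rho .
\end{equation}
On $[-1,1]$ they satisfy $\sign\theta_j=\sign\omega_j$ and
$|\theta_j-\theta_j^0|\le Ct$.

Assume $2tM\le1$. For real $a$ with $|a|\le M$ define
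\begin{equation}\label{b}
b(a)=\frac{2a^2}{1+\sqrt{1-4t^2a^2}},\qquad\text{so that}\quad
0\le b(a)\le2a^2,\quad b(a)=a^2+t^2b(a)^2 .
\end{equation}
The Legendre coefficients of $\theta_j$ are bounded by $M$. Let $\widetilde B_j$
be the series with coefficients $b(\wh\theta_{j,\ell})$, and put
$TB=(\widetilde B_1,\dots,\widetilde B_N)$.

By \eqref{b} and Lemma \ref{L1} ii),
\begin{equation}\label{gain}
\|\widetilde B_j\|_{2\rho}\le2\|\theta_j*\theta_j\|_{2\rho}\le10M^2\le K .
\end{equation}
The identity in \eqref{b} says that
$\widetilde B_j=\theta_j*\theta_j+t^2\widetilde B_j*\widetilde B_j$. Hence
\eqref{basic} and \eqref{ptw} give, on $[-1,1]$,
\begin{equation}\label{close}
|\widetilde B_j-B_j^0|\le\|\theta_j-\theta_j^0\|\,\|\theta_j+\theta_j^0\|+t^2K^2\le Ct .
\end{equation}
Thus $T$ maps $\cK_t$ into itself for small $t$.

By \eqref{gain}, the image of $T$ lies in a compact subset of $X_\rho^N$. By
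Theorem \ref{T31}, each Legendre coefficient of $TB$ depends continuously on $B$.
On a compact subset of $X_\rho^N$, convergence of all coefficients implies
convergence in norm. Hence $T$ is continuous. Schauder's theorem gives
$B\in\cK_t$ with $TB=B$. For this $B$ put
$$
f_j=t\theta_j+it^2B_j,\qquad Q=t^2W .
$$
Each $f_j$ is holomorphic in $E_\rho$. With $a=\wh\theta_{j,\ell}$ we have
$\wh f_{j,\ell}=ta+it^2b(a)$, and therefore
$$
|\wh f_{j,\ell}|^2=t^2\bigl(a^2+t^2b(a)^2\bigr)=t^2b(a)=\Im\wh f_{j,\ell}.
$$
So $f_j$ is an amplitude. By \eqref{WB} and \eqref{gap},
$|f_j|^2=Q\ge t^4B_j^2>0$ on $[-1,1]$. The sign of $\Re f_j$ is that of
$\omega_j$. Finally, \eqref{asym} follows from $|\theta_j-\theta_j^0|\le Ct$ and
\eqref{close}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T1}.} By Theorem \ref{T32} below there are
admissible data with
\begin{equation}\label{ratio}
|\Lambda|*|\Lambda|<(1+\ve)B_1^0\quad\text{on }[-1,1].
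\end{equation}
Apply Theorem \ref{T2} and put $F=\sqrt Q$. The zero set of $\Re f_j$ in $[-1,1]$
is $Z_j$. These sets are distinct, and the map $f\mapsto-\bar f$ preserves the
zeros of the real part. Hence the amplitudes are pairwise inequivalent.

By \eqref{asym}, $F/t\to|\Lambda|$ uniformly as $t\to0$. In particular,
$\max F<\ve$ for small $t$. Since $F\ge\Im f_1>0$, we also have
$$
s(F)\le\max\frac{t^{-2}F*F}{t^{-2}\Im f_1}\ \longrightarrow\
\max\frac{|\Lambda|*|\Lambda|}{B_1^0}<1+\ve .
$$
Thus $s(F)<1+\ve$ for small $t$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T3}.} Write $s=s(F)$. An amplitude with
$|f|=F$ satisfies $|\Im f|\le F*F<F$. So $\Re f$ has no zeros, and
$\sigma=\sign\Re f$ takes only the values $\pm1$. We can write uniquely
$$
f=F(\sigma\cos\varphi+i\sin\varphi)=Fe^{i\psi},\qquad
|\varphi|<\frac\pi2,\qquad \psi=\sigma\varphi+(1-\sigma)\frac\pi2 .
$$
Fix $\sigma$. Given $x$, choose $n_1,n_2$ as in \eqref{conv}. For $n\in S^2$ put
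$y=n_1\cdot n$ and $z=n\cdot n_2$, and write $\Delta u=u(y)-u(z)$. The measure
$$
d\nu_x=\frac{F(y)F(z)}{4\pi F(x)}\,dn
$$
has total mass $s_x=(F*F)(x)/F(x)\le s$. By \eqref{conv} the function $f*\bar f$
is always real. Hence \eqref{unit} is equivalent to $\varphi=\Phi(\varphi)$, where
$$
\Phi(\varphi)(x)=\arcsin c_x,\qquad c_x=\int\cos\Delta\psi\,d\nu_x,\qquad |c_x|\le s<1 .
$$
The map $\Phi$ is defined for all bounded real Borel functions $\varphi$. The
function $\Phi(\varphi)$ is continuous, satisfies $|\Phi(\varphi)|\le\arcsin s$,
and depends only on the class of $\varphi$ modulo null sets.

We show that $\Phi$ is a contraction. The Cauchy--Schwarz inequality gives
\begin{equation}\label{sin}
\int\sin^2\Delta\psi\,d\nu_x=s_x-\int\cos^2\Delta\psi\,d\nu_x
\le s_x-\frac{c_x^2}{s_x}\le s\,(1-c_x^2).
\end{equation}
Let $\eta$ be bounded and real, and put $\zeta=\sigma\eta$. Replacing $\varphi$
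by $\varphi+r\eta$ replaces $\psi$ by $\psi+r\zeta$. With $\psi$ and $c_x$
evaluated at $\varphi+r\eta$, the Cauchy--Schwarz inequality and \eqref{sin} yield
$$
\Bigl|\frac{d}{dr}\Phi(\varphi+r\eta)(x)\Bigr|^2
=\frac1{1-c_x^2}\Bigl(\int\sin\Delta\psi\;\Delta\zeta\,d\nu_x\Bigr)^2
\le s\int(\Delta\zeta)^2d\nu_x .
$$
The last expression does not depend on $r$. We integrate the derivative over
$0\le r\le1$ and multiply the squared result by $F(x)$. This gives
$$
F\,|\Phi(\varphi+\eta)-\Phi(\varphi)|^2\le2s\bigl(F*(F\zeta^2)-(F\zeta)*(F\zeta)\bigr).
$$
Take the mean and use \eqref{basic} and $\zeta^2=\eta^2$:
$$
\av{F\,|\Phi(\varphi+\eta)-\Phi(\varphi)|^2}
\le2s\bigl(\av F\av{F\eta^2}-\av{F\zeta}^2\bigr)\le2s\av F\,\av{F\eta^2}.
$$
By \eqref{cond}, $\Phi$ is a strict contraction of the closed set
$\{|\varphi|\le\pi/2\}$ in $L^2(F\,dx)$. It has a unique fixed point there.
Exactly one representative of this fixed point satisfies $\varphi=\Phi(\varphi)$
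at every point, and that representative is continuous with $|\varphi|<\pi/2$.
This proves the bijection.

If $\sigma$ is constant, then $f$ is continuous. Conversely, the real part of a
continuous amplitude with $|f|=F$ has no zeros, so its sign is constant. The map
$f\mapsto-\bar f$ exchanges the two constant signs. \qed

\section{Properties of the factors $\theta_j$}

This section contains the two results used above. The first solves the
factorization problem \eqref{fact} when the imaginary parts are given. Its main
point is that the bound $M$ on $\theta_j'$ is fixed before $K$, although
$\theta_j$ tends to a function with corners as $t\to0$.

\begin{theorem}\label{T31}
Fix admissible data and define $M$, $K$, $\cK_t$ and $\rho=t^2$ as in Section 2.
For all sufficiently small $t>0$ and all $B\in\cK_t$ there are a real polynomial
$W$ and functions $\theta_1,\dots,\theta_N$, holomorphic in $E_\rho$ and real on
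$[-1,1]$, which satisfy \eqref{WB} and
$$
\sign\theta_j=\sign\omega_j,\qquad |\theta_j-\theta_j^0|\le Ct\qquad\text{on }[-1,1].
$$
For fixed $t$ the maps $B\mapsto\theta_j$ are continuous from $\cK_t$ to $C[-1,1]$.
\end{theorem}

\noindent{\bf Proof.} Let $Z=Z_1\cup\dots\cup Z_N$. Let $H$ be the polynomial of
degree less than $2\,\#Z$ with
$$
H(\xi)=B_j(\xi)^2,\qquad H'(\xi)=(B_j^2)'(\xi)\qquad(\xi\in Z_j,\ j=1,\dots,N).
$$
It is real and depends continuously on $B$. By \eqref{ptw} its coefficients are
bounded by $C$. Put
$$
W=\Lambda^2+t^2H,\qquad q_j=H-B_j^2,\qquad r_j=\frac{q_j}{\omega_j^2},\qquad
g_j=\Lambda_j^2+t^2r_j .
$$
The function $q_j$ vanishes to second order at each point of $Z_j$. Hence $r_j$
and $g_j$ are holomorphic in $E_\rho$, and
\begin{equation}\label{g}
W-t^2B_j^2=\omega_j^2g_j .
\end{equation}

First we estimate $r_j$. Fix $d>0$ such that the closed discs of radius $d$
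centred at the points of $Z$ are pairwise disjoint and do not contain $\pm1$.
By \eqref{ptw}, we have $|q_j|,|q_j'|\le C$ in $E_\rho$, and $|q_j''|\le C$ in the
intersections of $E_\rho$ with these discs. The intersections are convex. We
apply Taylor's formula in the discs centred at $Z_j$, and use $|\omega_j|\ge1/C$
outside them. This gives $|q_j|\le C|\omega_j|^2$ and $|q_j'|\le C|\omega_j|$ in
$E_\rho$. Since $\omega_jr_j'=q_j'/\omega_j-2\omega_j'r_j$, it follows that
\begin{equation}\label{r}
|r_j|\le C,\qquad |\omega_jr_j'|\le C\qquad\text{in }E_\rho .
\end{equation}

Next we show that $g_j$ has no zeros. Let $\xi\in Z_i$ with $i\ne j$. By
\eqref{gap},
$$
q_j(\xi)=B_i(\xi)^2-B_j(\xi)^2\ge\gamma .
$$
So $r_j(\xi)\ge3\kappa$, where $\kappa>0$ depends only on the data and on
$\gamma$. In the disc of radius $d$ about $\xi$ the polynomial $\omega_j$ is
bounded away from zero, and \eqref{r} gives $|r_j'|\le C$ there. Hence there is
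$d_1\in(0,d]$, independent of $t$ and $B$, such that $\Re r_j\ge2\kappa$ in
$$
U_j=\{x\in E_\rho:\ \operatorname{dist}(x,Z\setminus Z_j)\le d_1\}.
$$
The polynomial $\Lambda_j$ is real and $\rho=t^2$. Thus $|\Im\Lambda_j|\le Ct^2$
in $E_\rho$, and
$$
\Re\Lambda_j^2=|\Lambda_j|^2-2(\Im\Lambda_j)^2\ge|\Lambda_j|^2-Ct^4 .
$$
In $U_j$ we obtain $\Re g_j\ge|\Lambda_j|^2+2\kappa t^2-Ct^4$. The zeros of
$\Lambda_j$ on $[-1,1]$ are exactly the points of $Z\setminus Z_j$. So for small
$t$ we have $|\Lambda_j|\ge1/C$ in $E_\rho\setminus U_j$, while
$\Re g_j\ge|\Lambda_j|^2-Ct^2$ there. In both cases, for small $t$,
\begin{equation}\label{low}
\Re g_j\ge\tfrac12|\Lambda_j|^2+\kappa t^2\qquad\text{in }E_\rho .
\end{equation}

We can now define $\theta_j=\omega_j\sqrt{g_j}$ with the principal branch of the
root. This function is holomorphic in $E_\rho$. On $[-1,1]$ it is real and has
the sign of $\omega_j$. By \eqref{g}, $\theta_j^2+t^2B_j^2=W$. From \eqref{r} and
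\eqref{low} we get
$$
\max\Bigl\{\frac{|\Lambda_j|}{\sqrt2},\ t\sqrt\kappa\Bigr\}\le|\sqrt{g_j}|\le|\Lambda_j|+Ct .
$$
The derivative is
$$
\theta_j'=\omega_j'\sqrt{g_j}+\frac{\omega_j\Lambda_j\Lambda_j'}{\sqrt{g_j}}
+\frac{t^2\omega_jr_j'}{2\sqrt{g_j}} .
$$
Therefore
$$
|\theta_j|\le|\Lambda|+Ct,\qquad
|\theta_j'|\le|\omega_j'\Lambda_j|+\sqrt2\,|\omega_j\Lambda_j'|+Ct .
$$
By \eqref{MK}, both bounds are at most $M$ for small $t$.

On $[-1,1]$ we have $|\sqrt{g_j}-|\Lambda_j||\le|t^2r_j|^{1/2}\le Ct$, which gives
$|\theta_j-\theta_j^0|\le Ct$. On the same interval
$\theta_j=(W-t^2B_j^2)^{1/2}\sign\omega_j$, and this formula shows the continuous
dependence on $B$. \qed

\medskip
It remains to find admissible data. We start from a positive function and
reverse its sign on one short interval for each $j$. Each reversal lowers the
self-convolution. We choose the lengths so that, on the $j$-th interval, the
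$j$-th reversal lowers it least.

\begin{theorem}\label{T32}
For every $N\ge2$ and $\ve>0$ there are admissible data
$(R,\omega_1,\dots,\omega_N)$ which satisfy \eqref{ratio}.
\end{theorem}

\noindent{\bf Proof.} Let $\Theta(x)=1-x/2$. By \eqref{conv},
\begin{equation}\label{Theta}
(\Theta*u)(x)=\av u-\frac x2\,\wh u_1,\qquad (\Theta*\Theta)(x)=1+\frac x{12}.
\end{equation}
Choose distinct points $y_1,\dots,y_N\in(-1,1)$ and put $m_j=(1-y_j^2/2)^{-1/2}$.
For small $\delta>0$ let $I_j$ be the interval centred at $y_j$ for which the
function $u_j=\Theta\,\mathbf 1_{I_j}$ satisfies $\av{u_j}=\delta m_j$. The
intervals have length $O(\delta)$. Their closures are pairwise disjoint and lie
in a fixed compact interval $J\subset(-1,1)$.

Let $\omega_j$ be the monic quadratic polynomial which vanishes at the endpoints
of $I_j$, and let $\sigma_j=\sign\omega_j$. Then $\sigma_j\Theta=\Theta-2u_j$
almost everywhere, and
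$$
\beta_j:=(\sigma_j\Theta)*(\sigma_j\Theta)=\Theta*\Theta-4\,\Theta*u_j+4\,u_j*u_j .
$$
By \eqref{Theta}, uniformly on $[-1,1]$,
$$
(\Theta*u_j)(x)=\delta m_j\Bigl(1-\frac{xy_j}2\Bigr)+O(\delta^2).
$$
Also $0\le u_j*u_j\le\av{u_j}\max\Theta=O(\delta)$. Hence
$\beta_j=\Theta*\Theta+O(\delta)$. For small $\delta$ this gives
\begin{equation}\label{be1}
\beta_j>0,\qquad \Theta*\Theta<(1+\ve)\beta_j\qquad\text{on }[-1,1].
\end{equation}

On $J$ the term $u_j*u_j$ is of smaller order. Polar coordinates in \eqref{conv}
give
$$
(u_j*u_j)(x)=\frac1{2\pi}\int_{I_j}u_j(y)\int_0^\pi
u_j\Bigl(xy+\sqrt{(1-x^2)(1-y^2)}\,\cos\alpha\Bigr)\,d\alpha\,dy .
$$
For $x,y\in J$ the inner integrand vanishes unless $\cos\alpha$ lies in an
interval of length $O(\delta)$. The set of such $\alpha$ has measure
$O(\delta^{1/2})$. Thus $u_j*u_j=O(\delta^{3/2})$ on $J$.

Let $\xi$ be an endpoint of $I_j$ and let $i\ne j$. Since $\xi=y_j+O(\delta)$ and
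$m_j(1-y_j^2/2)=1/m_j$, we obtain
$$
\beta_j(\xi)-\beta_i(\xi)
=4\delta m_i\Bigl(1-\frac{y_iy_j}2-\frac1{m_im_j}\Bigr)+O(\delta^{3/2}).
$$
The bracket is positive, because $1-y_iy_j/2>0$ and
$$
\Bigl(1-\frac{y_iy_j}2\Bigr)^2-\frac1{m_i^2m_j^2}=\frac{(y_i-y_j)^2}2>0 .
$$
We fix $\delta$ so small that \eqref{be1} holds and
\begin{equation}\label{be2}
\beta_j(\xi)>\beta_i(\xi)\qquad(\xi\in Z_j,\ i\ne j).
\end{equation}

Finally we choose $R$. Let $\omega=\omega_1\cdots\omega_N$. For $\tau>0$ take a
real polynomial $R$ which differs from $\Theta/(|\omega|+\tau)$ by at most $\tau$
on $[-1,1]$. For small $\tau$ it is positive on $[-1,1]$, so condition i) of
Definition S holds. As $\tau\to0$, the functions $|\Lambda|=R|\omega|$ stay
bounded and tend to $\Theta$ outside the finite set of zeros of $\omega$. Hence
$|\Lambda|\to\Theta$ and $\theta_j^0=\sigma_j|\Lambda|\to\sigma_j\Theta$ in $L^2$.
By \eqref{basic},
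$$
|\Lambda|*|\Lambda|\to\Theta*\Theta,\qquad B_j^0\to\beta_j\qquad
\text{uniformly on }[-1,1].
$$
For small $\tau$ the strict inequalities \eqref{be1} and \eqref{be2} therefore
give conditions ii) and iii) of Definition S, as well as \eqref{ratio}. \qed

\medskip
\noindent{\bf Example.} Without analyticity a sign can be reversed with no change
in the imaginary part. Let $u$ be even and $v$ odd, both real, smooth and
nonzero, with disjoint supports and $\|u\|+\|v\|\le1/2$. Put $D_\pm=u\pm v$. Then
$D_+^2=D_-^2$. Since $\wh u_\ell\wh v_\ell=0$ for all $\ell$, the two functions
also define the same smooth function $A$ by
$$
\wh A_\ell=\tfrac12\Bigl(1-\bigl(1-4\wh D_{\pm,\ell}^{\,2}\bigr)^{1/2}\Bigr).
$$
Thus $D_\pm+iA$ are inequivalent $C^\infty$ amplitudes with the same modulus. For
analytic amplitudes, equal moduli and equal imaginary parts force $D_1=\pm D_2$.
Inequivalent analytic amplitudes must therefore have different imaginary parts,
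and condition iii) of Definition S prescribes how they differ.

\end{document}
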